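\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\F}{{\bf F}}
\newcommand{\ob}{\bar\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\jj}{{\bf j}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\heading}[1]{\par\vspace*{3ex}\noindent{\bf #1}\par\nopagebreak\vspace*{1ex}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\Large A unimodular lattice of rank 37 and minimal norm 4}
\vspace*{4ex}

\heading{Introduction.}

The \underline{minimal norm} of a lattice $L\subset\R^n$ is the least
value of $(x,x)$ on its nonzero vectors. Let $\mu_n$ be the largest
minimal norm of an integral unimodular lattice of rank~$n$. Rains and
Sloane~\cite{RS} proved that $\mu_n\leq 2\lfloor n/24\rfloor+2$ for
$n\neq23$; a lattice attaining this bound is called
\underline{extremal}. The table of $\mu_n$ given by Conway and Sloane
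in~\cite{CS} has since been extended and its gaps gradually filled (see
\cite{Gab,Har,NS}, and \cite{Har2} for recent work past rank~48).
After Harada's construction in rank~41 \cite{Har} a single gap remained
for $n\leq48$: $\mu_{37}$ was either 3 or~4. Likewise 37 was the one
length below~48 for which \cite{Har} could not determine the largest
minimal Euclidean weight of a Type~I self-dual code over $\Z/4$. As far
as we know, both questions have stayed open.

Here we answer them by constructing an extremal lattice of rank~37 and a
self-dual $\Z/4$ code of length~37 and minimal Euclidean weight~16. We
first describe a binary code with just nine nonzero words of weight less
than~16, and lift it to a lattice in which none of the nine yields a
short vector. We then use the shadow to find the theta series. No
machine computation is needed.

\heading{A binary code of length 37}

Divide the coordinates of $\Z^{37}$ into twelve triples and one further
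coordinate~$\infty$, and group the triples in pairs to form six
``blocks''. Let $\rho$ be the isometry that fixes the coordinate
$\infty$ and acts on each triple by $(x_0,x_1,x_2)\mapsto(x_2,x_0,x_1)$.
Our code will be invariant under~$\rho$, and we describe it as the sum
of a quaternary and a binary part, following Huffman~\cite{Huf}.

Put $\omega=e^{2\pi i/3}$ and $s=\omega-\ob=\sqrt{-3}$. We identify
$\Z[\omega]$ with the group of integer triples of sum zero by
\begin{equation}
1=(0,1,-1),\quad \omega=(-1,0,1),\quad \ob=(1,-1,0),\quad s=(-2,1,1).
\label{ident}
\end{equation}
Then $\rho$ is multiplication by~$\omega$, and the inner product of $z$
and $z'$ is $z\bar z'+\bar zz'$. Write $\jj$ for the triple $(1,1,1)$,
which is orthogonal to $\Z[\omega]$. Define six vectors of $\Z^{37}$ as
follows; the entries in the last column are ordinary integers, and all
the others are triples.
\begin{equation}
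\begin{array}{c|cc|cc|cc|cc|cc|cc|c}
&\multicolumn{2}{c|}{1}&\multicolumn{2}{c|}{2}&\multicolumn{2}{c|}{3}
&\multicolumn{2}{c|}{4}&\multicolumn{2}{c|}{5}&\multicolumn{2}{c|}{6}
&\infty\\ \hline
U  &1&1&1&s&0&0&0&0&0&0&1&1&0\\
V  &0&0&0&0&0&0&1&s&1&1&1&-1&0\\
W  &0&0&1&s&1&s&-\ob&\ob s&\omega&\omega&1&-1&0\\ \hline
T_1&\jj&\jj&0&0&0&0&\jj&0&\jj&0&\jj&0&1\\
T_2&\jj&0&0&\jj&\jj&\jj&0&0&0&0&0&\jj&1\\
T_3&0&\jj&\jj&0&\jj&0&0&\jj&0&\jj&0&0&1
\end{array}
\label{gens}
\end{equation}
Let $M$ be the group generated by $U,\rho U,V,\rho V,W,\rho W$ and
$T_1,T_2,T_3$. Since $\omega^2=-1-\omega$ we have $\rho M=M$. The Gram
matrix of $U,V,W$ for the standard Hermitian form on $\Z[\omega]^{12}$,
and the ordinary Gram matrix of the~$T_i$, are
\[
\begin{pmatrix}8&0&4\\0&8&0\\4&0&16\end{pmatrix},\qquad
\begin{pmatrix}16&4&4\\4&16&4\\4&4&16\end{pmatrix}.
\]
The $T_i$ are orthogonal to $\Z[\omega]^{12}$, so
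\begin{equation}
(x,y)\equiv0\bmod4\quad\hbox{for all }x,y\in M.
\label{mod4}
\end{equation}

Let $B\subset\F_2^{37}$ be the reduction of $M$ mod~2. Reducing
(\ref{ident}) identifies $\F_4$ with the binary triples of even weight.
Since $s\equiv-1\equiv1\bmod2$, each of $U,V,W$ reduces to a word whose
two triples agree in every block. We regard such a word as an element
$\lambda=(\lambda_1,\ldots,\lambda_6)$ of~$\F_4^6$. The reductions of
$U,V,W$ are then
\[
u=(1,1,0,0,0,1),\quad v=(0,0,0,1,1,1),\quad w=(0,1,1,\ob,\omega,1),
\]
and they span the three-dimensional space $E$ over $\F_4$ consisting of
the words
\begin{equation}
\alpha u+\beta v+\gamma w=
(\alpha,\ \alpha+\gamma,\ \gamma,\ \beta+\ob\gamma,\
\beta+\omega\gamma,\ \alpha+\beta+\gamma).
\label{E}
\end{equation}
Let $t_i$ be the reduction of~$T_i$, and put $T=T_1+T_2+T_3$ and
$t=t_1+t_2+t_3$. Then $B$ is the direct sum of $E$ with the span of
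$t_1,t_2,t_3$, and has dimension~9.

\vspace*{1ex}

{\bf Lemma.} {\sl
i) Every nonzero word of $B$ has weight $12$, $16$, $20$, $24$ or~$28$.

ii) The words of weight $12$ are $u$, $v$, $t+w$ and their images under
$\rho$ and~$\rho^2$.

iii) The dual code $B^\perp$ has no nonzero word of weight less than~$4$.
}

\vspace*{1ex}

{\sl Proof}\/: On $E$ we have
\begin{equation}
\lambda_2=\lambda_1+\lambda_3,\qquad
\lambda_5=\lambda_3+\lambda_4,\qquad
\lambda_6=\lambda_1+\omega\lambda_3+\lambda_4 .
\label{rel}
\end{equation}
Thus the six linear forms $\lambda_i$ are distinct points of the
projective plane over~$\F_4$. We claim that the only collinear triples
among them are $\{\lambda_1,\lambda_2,\lambda_3\}$ and
$\{\lambda_3,\lambda_4,\lambda_5\}$. These lie on two different lines,
neither of which contains~$\lambda_6$. Any other collinear triple would
therefore put $\lambda_6$ on a line joining $\lambda_1$ or $\lambda_2$ to
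$\lambda_4$ or~$\lambda_5$. But a form
$a\lambda_1+b\lambda_3+c\lambda_4$ on such a line has
$b\in\{0,a,c,a+c\}$, while $\lambda_6$ has $(a,b,c)=(1,\omega,1)$. This
proves the claim. Hence a nonzero $\lambda\in E$ has at least three
nonzero coordinates, with equality only for the multiples of $u$ and~$v$.

Now consider a word $\lambda+\tau$ of~$B$, with $\lambda\in E$ and $\tau$
in the span of the~$t_i$. Put $\ep_i=1$ if $\lambda_i\neq0$, and
$\ep_i=0$ otherwise. Block $i$ contributes $4\ep_i$, $3$ or $6-4\ep_i$
to the weight, according as $\tau$ is nonzero on neither, one or both of
its triples. From (\ref{gens}) we read off the weights:
\[
\begin{array}{c|l}
\tau&\wt(\lambda+\tau)\\ \hline
0&4(\ep_1+\ep_2+\ep_3+\ep_4+\ep_5+\ep_6)\\
t_1&16+4(\ep_2+\ep_3-\ep_1)\\
t_2&16+4(\ep_4+\ep_5-\ep_3)\\
t_3&16+4\ep_6\\
t_1+t_2&24-4(\ep_3+\ep_6)\\
t_1+t_3&24-4(\ep_4+\ep_5)\\
t_2+t_3&24-4(\ep_1+\ep_2)\\
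t&28+4(\ep_1-\ep_2-\ep_4-\ep_5-\ep_6)
\end{array}
\]
In the first row the nonzero weights lie between 12 and~24, and 12 occurs
just for the multiples of $u$ and~$v$. By (\ref{rel}) we have
$\ep_1\leq\ep_2+\ep_3$ and $\ep_3\leq\ep_4+\ep_5$, so the weights in the
next six rows lie between 16 and~24. In the last row weight 32 would
require a nonzero $\lambda$ with four vanishing coordinates, which is
impossible. The weight there is at least~12, with equality when
$\lambda_1=0$ and $\lambda_2\lambda_4\lambda_5\lambda_6\neq0$. By
(\ref{E}) this says that $\alpha=0$, $\gamma\neq0$ and
$\beta\notin\{\gamma,\omega\gamma,\ob\gamma\}$, so $\beta=0$ and
$\lambda=\gamma w$. This proves (i) and~(ii).

For (iii), suppose that $D$ is a nonempty set of at most three
coordinates which meets the support of every word of~$B$ evenly. The
three coordinates of either triple in block~$i$ restrict to~$E$ as the
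three forms $\Tr(\xi\lambda_i)$ with $\xi\in\F_4^*$, where $\Tr$ is the
trace to~$\F_2$. Let $\xi_i$ be the sum of the $\xi$'s attached to the
elements of $D$ in block~$i$. Then $\Tr\sum\xi_i\lambda_i$ vanishes
on~$E$, and so does $\sum\xi_i\lambda_i$ because $E$ is $\F_4$-linear.

If some $\xi_i\neq0$, our claim shows that $D$ consists of one coordinate
from each of blocks $1,2,3$, or one from each of blocks $3,4,5$. Then
$D$ meets the support of $t_1$ or of $t_2$ respectively in a single
point, a contradiction. So every $\xi_i$ is zero. No block can then
contain exactly one element of~$D$, and $D\neq\{\infty\}$ because
of~$t_1$. Thus $D\setminus\{\infty\}$ consists of two or three
coordinates of a single block. If there are two, they have the
same~$\xi$ and so lie in different triples. In either case $D$ meets at
least one triple of that block oddly. Now the words $t_1+t_2$,
$t_1+t_3$, $t_2+t_3$ vanish at~$\infty$, and restrict on every block to
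$(\jj,0)$, $(0,\jj)$, $(\jj,\jj)$ in some order. One of them therefore
meets $D$ oddly, again a contradiction.~~$\Box$

\heading{The lattice and its code over $\Z/4$}

A self-dual code $C\subset(\Z/4)^n$ gives rise to the integral unimodular
lattice $\{x/2:x\in\Z^n,\ x\bmod4\in C\}$; see~\cite{BSC}. The
``Euclidean weight'' of a word of~$C$ is the least norm of an integer
vector reducing to it. This version of Construction~A is also the one
used in~\cite{Har}. To apply it here, put
\begin{equation}
L_0=\{x\in\Z^{37}:x\bmod2\in B^\perp\},\qquad
\Lambda=M+2L_0,\qquad L=\tfrac12\Lambda .
\label{Ldef}
\end{equation}

{\bf Theorem 1.} {\sl
i) $L$ is an integral unimodular lattice in $\R^{37}$ of minimal
norm~$4$. Hence $\mu_{37}=4$.

ii) $\Lambda/4\Z^{37}$ is a self-dual code of length $37$ over $\Z/4$ of
minimal Euclidean weight~$16$.
}

\vspace*{1ex}

{\sl Proof}\/: By (\ref{mod4}) and the definition of~$L_0$, all inner
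products in $\Lambda$ are multiples of~4, so $L$ is integral. The index
of $2L_0$ in $\Z^{37}$ is $2^{37+9}$. Reduction mod~2 maps
$\Lambda/2L_0$ onto~$B$, so $\Lambda$ has index at most $2^{37}$ and $L$
has determinant at most~1. As $L$ is integral, equality holds. Thus $L$
is unimodular, and
\begin{equation}
\Lambda\cap2\Z^{37}=2L_0 .
\label{even}
\end{equation}
Also $\Lambda\supset4\Z^{37}$, so $\Lambda/4\Z^{37}$ is self-dual. The
vector $U$ has norm~16 and is nonzero mod~4. Both parts will therefore
follow once we show that there is no $x\in\Lambda$ with $0<(x,x)<16$.
(The inequality $\mu_{37}\leq4$ is the bound of~\cite{RS}.)

Suppose that $x$ is such a vector, and let $c\in B$ be its reduction
mod~2. If $c=0$ then by (\ref{even}) $x/2$ is a vector of $L_0$ of norm
1, 2 or~3, contrary to part (iii) of the Lemma. So $c$ has weight~12,
and $x$ has entries $\pm1$ on the support of~$c$ and 0 elsewhere. Since
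$\rho\Lambda=\Lambda$ we may assume that $c$ is $t+w$, $u$ or~$v$. In
each case we exhibit an inner product in $\Lambda$ that is not a multiple
of~4.

Suppose $c=t+w$. Then $x$ vanishes on block~1, and has the form
$(\pm1,0,0)$ on each triple of blocks 2 and~6. The vector $U$ is
supported on blocks $1,2,6$. On the four triples of blocks 2 and~6 its
first entries are $0,-2,0,0$. Hence $(x,U)=\pm2$.

Suppose $c=u$. Then $x$ has the form $(0,\pm1,\pm1)$ on the six triples
of blocks $1,2,6$, and vanishes elsewhere. On these triples $T+W$ is
\[
(2,2,2),\ (2,2,2);\quad(1,2,0),\ (-1,2,2);\quad(1,2,0),\ (1,0,2).
\]
Thus $(x,T+W)$ is a sum of nine terms $\pm2$, and is congruent to 2
mod~4.

Finally suppose $c=v$. Then $x$ has the form $(0,\pm1,\pm1)$ on the six
triples of blocks $4,5,6$, and vanishes elsewhere. Let $k$ be the number
of these triples in which the two signs agree. Since $T$ equals $\jj$ on
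all six,
\[
(x,T)\equiv2k\bmod4,\qquad\hbox{while}\qquad
(x,\rho x)=k-(6-k)=2k-6 .
\]
These cannot both be multiples of~4.~~$\Box$

\vspace*{1ex}

It was already known \cite{CS,Gab,Har,NS} that $\mu_n\leq3$ for all
$n\leq35$ except 24 and~32, and that $\mu_n\geq4$ for $n=24,32,36$ and
$38\leq n\leq59$. Adding copies of the Leech lattice covers all larger
ranks once 37 is available. So Theorem~1 supplies the last case of the
following statement: {\sl an integral unimodular lattice of rank $n>0$
with no vectors of norm $1$, $2$ or~$3$ exists if and only if $n=24$,
$n=32$ or $n\geq36$.}

The three cases in the proof would be unnecessary if $B$ had no words of
weight~12, but such a code is not available. Let $B'$ be any doubly even
code of length~37 and dimension~$d$, with minimal weight at least~12 and
dual distance at least~4, and let $A_i$ count its words of weight~$i$.
The complement of a codeword lies in the dual, so $A_{36}=0$. The first
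three moments of the weight agree with those of the binomial
distribution. Summing $(i-16)(i-20)$ and $(i-16)(i-20)(i-24)$ over the
code thus gives
\begin{equation}
\begin{aligned}
A_{12}+A_{24}+3A_{28}+6A_{32}&=11\cdot2^{d-6}-10,\\
A_{28}+4A_{32}-A_{12}&=20-7\cdot2^{d-7}.
\end{aligned}
\label{moments}
\end{equation}
If $A_{12}=0$ these force $d=8$ and $A_{28}+4A_{32}=6$. Words of weights
32 and~28 would be at distance at most~14, so $A_{32}=0$ and $A_{28}=6$.
The complements of these six words are 9-element sets meeting pairwise in
at most one point. They would cover at least $9+8+7+6+5+4=39$
coordinates, which is too many.

For our code $d=9$, $A_{12}=9$ and $A_{32}=0$. Then (\ref{moments}),
together with the number of words and their mean weight, yields the
weight enumerator
\begin{equation}
1+9y^{12}+237y^{16}+198y^{20}+66y^{24}+y^{28}.
\label{WB}
\end{equation}

\heading{The theta series and the shadow}

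A vector $z$ of an integral unimodular lattice $K$ is
\underline{characteristic} if $(z,x)\equiv(x,x)\bmod2$ for every
$x\in K$; the vectors $z/2$ make up the \underline{shadow} of~$K$. Let
$N_k$ count the vectors of norm~$k$ in~$K$, and $N'_k$ the characteristic
vectors of norm~$k$. As in \cite{CS,Elk}, the first few of these numbers
determine all the rest. Precisely, let
\[
\theta_2(q)=\sum_{m\in\Z}q^{(m+1/2)^2},\qquad
\theta_3(q)=\sum_{m\in\Z}q^{m^2},\qquad \theta_4(q)=\theta_3(-q),
\]
and $\Delta=\theta_2^4\theta_4^4/16=q-8q^2+28q^3-64q^4+\cdots$. If $K$
has rank~$n$, there are constants $a_j$ $(0\leq j\leq n/8)$ such that
\begin{align}
\sum_kN_kq^k&=\sum_ja_j\,\theta_3(q)^{n-8j}\Delta(q)^j,\label{theta}\\
\sum_kN'_kq^{k/4}&=\sum_j(-16)^{-j}a_j\,\theta_2(q)^{n-8j}\theta_4(q^2)^{8j}.
\label{shadow}
\end{align}

{\bf Theorem 2.} {\sl
Let $K$ be an integral unimodular lattice of rank $37$ and minimal
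norm~$4$. Then:

i) $N'_5$ is $0$ or~$2$, and determines the theta series of $K$ and of
its shadow. In particular $N_4=35594+2048N'_5$ and
$N'_{13}=2368-59N'_5$.

ii) For $K=L$ we have $N'_5=0$. Thus $L$ has kissing number $35594$, and
its shortest characteristic vectors are $2368$ vectors of norm~$13$.
}

\vspace*{1ex}

{\sl Proof}\/: Part (i) is the standard calculation. The conditions
$N_0=1$ and $N_1=N_2=N_3=0$ in (\ref{theta}) give
\[
(a_0,a_1,a_2,a_3)=(1,-74,1036,-1184),\qquad N_4=35594+a_4 .
\]
The right side of (\ref{shadow}) then begins
\[
2^{-11}a_4\,q^{5/4}+(2368-59\cdot2^{-11}a_4)\,q^{13/4}+\cdots,
\]
whence $a_4=2048N'_5$ and the two formulas. If $z,z'$ are characteristic
vectors of norm~5, then $(z+z')/2$ and $(z-z')/2$ are vectors of~$K$
whose norms sum to~5. One of them must vanish, so $N'_5$ is 0 or~2.

For (ii), let $z$ be a characteristic vector of~$L$. Since
$L\supset L_0\supset2\Z^{37}$, pairing $z$ with twice a unit vector shows
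that $z\in\Z^{37}$. Pairing it with the vectors of $L_0$ then shows that
$z\bmod2$ is the complement of a word of~$B$. By part (i) of the Lemma
$z$ has at least nine odd coordinates, so $(z,z)>5$.~~$\Box$

\vspace*{1ex}

As a check on the construction we can count the vectors of norm~16 in
$\Lambda$ directly. By (\ref{WB}) and the MacWilliams identity,
$B^\perp$ has 108 words of weight~4, so $74+2^4\cdot108$ of these vectors
are even. Up to~$\rho$, the only pairs of nonzero words of $B$ with
disjoint supports are $\{u,t+w\}$ and $\{v,t+v\}$. The 234 words of
weight~16 that belong to no such pair have $2^{16-9}$ lifts of norm~16
each, and the other three have none. A lift of norm~16 of a word of
weight~12 has an entry $\pm2$ anywhere on the support of its partner,
with $2^{12-8}$ choices for the remaining signs. The total is
\[
74+2^4\cdot108+2^7\cdot234+2^5(6\cdot12+3\cdot16)=35594,
\]
as Theorem~2 requires.

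\heading{Can the shadow be shorter?}

Theorem~2 leaves room for one other theta series, with $N'_5=2$ and
kissing number $39690$. Does it belong to a lattice? We do not know.
If such a lattice comes from a code over $\Z/4$, the argument of
Theorem~2(ii) shows that the reduction of that code mod~2 must contain a
word of weight~32, so it cannot be obtained by lifting $B$ in a different
way.

\end{document}
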